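\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
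\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A Closed Formula for Categorical Enumerative Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the categorical enumerative invariants $F_{g,n}$ $(n\geq1)$ of a smooth cyclic $A_\infty$ algebra with a splitting of its Hodge filtration.

The Feynman sum of C\u ald\u araru and Tu has two recursively defined ingredients: the combinatorial string vertices, which had been computed only in low genus, and the weights of the graphs. We find the string vertices in all genera, with any number of inputs and outputs. The coefficient of each ribbon graph is the integral of an explicit polynomial form over a union of cubes. For one input and no outputs it is zero or $m!/(2^g(2m)!)$, up to orientation. We also replace the weights by a product formula.
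\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to give a formula, free of recursion, for the categorical enumerative invariants (CEI) of a smooth cyclic $A_\infty$ algebra $A$ with a splitting $s$ of its non-commutative Hodge filtration. These invariants go back to Costello~\cite{Cos}. They were made computable by C\u ald\u araru and Tu~\cite{CT}, building on their joint work with Costello~\cite{CCT}.

\subsection{The C\u ald\u araru--Tu formula}
We work over a field of characteristic zero, under the hypothesis of~\cite{CT}:
\[
(\dagger)\qquad
\begin{array}{l}
A\text{ is smooth, finite dimensional and unital, and}\\
\text{its Hodge--de Rham spectral sequence degenerates.}
\end{array}
\]
Let $\cH=HH_*(A)[d]$, where $d$ is the Calabi--Yau dimension. The invariant $F^{A,s}_{g,n}$ lies in $\Sym^n(\cH[u^{-1}])$. For $n\geq1$ it is determined by its differential $\iota F^{A,s}_{g,n}$, which the main theorem of~\cite{CT} (Theorems 1.3 and 9.1 there) expresses as a sum over partially directed stable graphs.

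The vertices of these graphs carry the \emph{combinatorial string vertices} $\cV_{g,k,l}$. These are linear combinations of ribbon graphs of genus $g$ with $k\geq1$ inputs and $l$ outputs. They are specified only as a solution of a Maurer--Cartan equation. To use the formula one must therefore first solve a sequence of linear systems in complexes of ribbon graphs. Five vertices are listed in~\cite[Section 5.4]{CT}, where computer calculations up to type $(2,1,0)$ are also reported. The weights of the partially directed graphs are defined by a second recursion, on contractions of edges.

\subsection{A closed formula}
We remove the two recursions as follows.
\begin{itemize}
\item[(1)] We attach a connection form to every input and output of a ribbon graph, in a way compatible with passing to subgraphs and quotient graphs. The Maurer--Cartan equation then becomes Stokes' theorem.
\item[(2)] We regard the Lie algebra of~\cite{CT} as the commutator algebra of an associative algebra, and trivialize the latter by an integral over a cube.
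\end{itemize}

\medskip\noindent{\bf The main theorem.}
The inputs and outputs of a ribbon graph $\Gamma$ will be called its marks. In Section~\ref{sec:forms} we define two polynomial differential forms $\kappa_i$ and $\omega_i$ for each mark $i$. They live on a union of cubes, one for each ordering of the set $E(\Gamma)$ of edges. Integration over these cubes is denoted by $\int_{E(\Gamma)}$.

\begin{Theorem}\label{thm:intro}
\textup{(a)} The chains
\[
\cV_{g,k,l}=\sum_{\Gamma}\frac{1}{|\Aut\Gamma|}\;\Gamma\otimes\int_{E(\Gamma)}\;\prod_i\frac{\kappa_i}{1-\omega_i u_i^{-1}}
\qquad(k\geq1,\ 2g-2+k+l>0),
\]
summed over framed ribbon graphs of type $(g,k,l)$, are a system of combinatorial string vertices.

\textup{(b)} Let $A$ satisfy $(\dagger)$ and let $s$ be a splitting. For $n\geq1$ and $2g-2+n>0$ we have
\[
\iota F^{A,s}_{g,n}=\sum_{m\geq1}\;\sum_{\GG}\frac{(-1)^{m-1}\det(T)}{|\Aut\GG|\;c_1c_2\cdots c_{m-1}}\;\Cont(\GG),
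\]
where
\begin{enumerate}
\item $\GG$ runs over the partially directed stable graphs of genus $g$ with one incoming leg, $n-1$ outgoing legs and vertices $1,\dots,m$, in which every directed edge decreases the number of the vertex;
\item $c_j$ is the number of edges between $\{1,\dots,j\}$ and $\{j+1,\dots,m\}$, and $\det(T)=\pm1$ is a sign attached to the spanning tree of $\GG$;
\item $\Cont(\GG)$ is the composition along $\GG$ of the operations defined by the chains in \textup{(a)} with the edge and leg operators of~\cite{CT}.
\end{enumerate}
\end{Theorem}

The detailed statements are Theorems~\ref{thm:vertices} and~\ref{thm:main}. Each coefficient in (a) is a rational number computed from the single graph $\Gamma$. When there is one input and the framings of the outputs are forgotten, the integrals can be evaluated as products (Theorem~\ref{thm:oneinput}). Here is the case of no outputs.

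\begin{Theorem}\label{thm:introone}
For every $g\geq1$ the vertex of Theorem~\ref{thm:intro} of type $(g,1,0)$ is
\[
\cV_{g,1,0}=\sum_{m=g}^{3g-1}\frac{m!}{2^g\,(2m)!}\,(-u)^{1-m}\sum_\Gamma\Gamma .
\]
The inner sum is over the ribbon graphs of genus $g$ with one face, one leaf and $2m$ edges, all of whose vertices have odd valence. They are oriented by the sign of a Pfaffian.
\end{Theorem}

\begin{Remark}
In general a coefficient in Theorem~\ref{thm:intro}(a) is a finite sum over the orderings of the edges. We do not claim a product formula for it. As in~\cite{CT}, the edge operators depend on a chain-level lift of $s$ and on one auxiliary homotopy.
\end{Remark}

\medskip\noindent{\bf Related constructions.}
The closest earlier result we know is due to Shen and Tu~\cite{ST}. They show that the combinatorial vertices can be chosen to satisfy a partial recursion in the number of marked points. Geometric string vertices are known in all genera, for instance the hyperbolic ones of Costello--Zwiebach~\cite{CZ}; see also~\cite{Ish} for a string field theory built on Strebel differentials. These constructions do not give chains of ribbon graphs, which are what acts on Hochschild chains. We know of no earlier formula for the combinatorial vertices in all genera.

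Several of our tools are borrowed. The forms are modelled on Kontsevich's connection on the bundle of polygons~\cite{Kon}. The fact that integrals of its curvature are Pfaffians appears in~\cite{Kon,Igu,MS}, and the evaluation of such a Pfaffian as a power of $2$ goes back to~\cite{Kon}. Compactifications whose faces are products of a subgraph and a quotient, and the relations that Stokes' theorem gives on them, are familiar from~\cite{BeF,Bro}. The interpolation in (2) is the one used in cluster expansions~\cite{BaF}.

\section{A motivating example}

\subsection{The vertex of genus one}
According to~\cite[Section 5.4]{CT}, up to orientations
\[
\cV_{1,1,0}=\tfrac1{24}\,u^{-1}\,(\text{theta graph})+\tfrac14\,(\text{figure eight}).
\]
The leaf sits on an edge in the first graph and at the vertex in the second. Both coefficients are integrals of Kontsevich's forms. For a polygon with consecutive sides $y_1,\dots,y_p$ of total length one, put
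\[
\theta=\tfrac12\sum_{i<j}(y_i\,dy_j-y_j\,dy_i),\qquad \omega=d\theta .
\]
If the loops of the figure eight have lengths $a+b=1$, its face has sides $(a,b,a,b)/2$. Then $\theta=\frac14db$, with integral $\frac14$. If the edges of the theta graph have lengths $a+b+c=1$, then $\omega=\frac12da\,db$. The side carrying the leaf occupies the fraction $a/2$ of the face, and the integral of $\frac a2\,\omega$ over the triangle is $\frac1{24}$.

\subsection{Towards the general case}
This suggests integrating such forms over all edge lengths of an arbitrary graph. The boundary terms in Stokes' theorem come from subgraphs that shrink to zero, and they resemble the terms of the Maurer--Cartan equation.

There are two obstacles. An output is a vertex, so it has no polygon. Moreover $\omega$ changes when a side is subdivided, so its restriction to a shrinking subgraph still depends on the rest of the graph. We deal with both by placing the masses $y_i$ on geodesic rays, whose cyclic order is the same in a surface and in its subsurfaces.

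\subsection{Plan of the paper}
Section~\ref{sec:pre} recalls the definitions and fixes signs. Sections~\ref{sec:states} and~\ref{sec:forms} construct the integrals and the forms. Theorem~\ref{thm:intro}(a) is proved in Section~\ref{sec:vertices}, and Theorem~\ref{thm:introone} in Section~\ref{sec:one}. Sections~\ref{sec:triv} and~\ref{sec:feyn} derive Theorem~\ref{thm:intro}(b) directly from the definition of CEI.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
Everything is $\Z/2\Z$-graded, and signs that are not written are given by the Koszul rule. Let $L=C_*(A)[d]$ be the shifted reduced Hochschild complex. It carries the differential $b$, the Connes operator $B$, and the even symmetric Mukai pairing, for which $B$ is self-adjoint. Put
\[
L_+=L[[u]],\qquad L_-=L(\!(u)\!)/uL_+ .
\]
As a vector space $L_-$ is identified with $L[u^{-1}]$. The spaces $\cH_\pm$ are defined in the same way. We write $\eth$ for every differential induced by $b+uB$, and $\sigma:L_+[1]\to L_+$ for the identity, viewed as an odd chain map.

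The residue pairing $\langle xu^i,yu^j\rangle_\res$ equals $(-1)^j\langle x,y\rangle$ if $i+j=1$, and zero otherwise. It is antisymmetric. A \emph{splitting} is an even section $s:\cH\to H_*(L_+)$ of reduction modulo $u$ whose $u$-linear extension preserves this pairing.

For $x\in L_+$ let $C_x$ be the derivation of $\Sym L_-$ with $C_xy=\langle ux,y\rangle_\res$ for $y\in L_-$. For $x,y\in L_-$ with constant terms $x_0,y_0$ put
\[
\Omega(x,y)=\langle Bx_0,y_0\rangle,\qquad \Theta x=\sigma^{-1}Bx_0\in L_+[1].
\]
Let $\Delta$ be the second order operator on $\Sym L_-$ defined by $\Omega$. Consider
\[
\cA=\Big(\bigoplus_{k,l\geq0}\Hom\big(\Sym^k(L_+[1]),\Sym^lL_-\big)\Big)(\!(\hbar)\!)[[\lambda]].
\]
We call $k$ the number of inputs. As in~\cite[Section 4.2]{CT}, the operator $\Delta$ acts on the outputs. The odd operator $\iota$ creates a new input $x$ and applies $C_{\sigma x}$ to the outputs. For $r\geq0$ the operation $X\circ_rX'$ feeds each set of $r$ outputs of $X'$ through $\Theta$ into $X$, and multiplies all remaining outputs. The product $\circ_0$ is graded commutative, and we write it as $XX'$.

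The DGLA $\hh\subset\cA$ of~\cite{CT} consists of the $u$-adically continuous maps with $k\geq1$ and no negative powers of $\hbar$. Its differential is $D=\eth+\iota+\hbar\Delta$, and its bracket is the commutator of $\sum_{r\geq1}\hbar^{r-1}\circ_r$.

\subsection{Black-and-white graphs}
We recall the PROP of~\cite{KS,WW}. By a \emph{graph} we mean a connected ribbon graph with black and white vertices and at most one leaf in each face. Leaves are not edges, but they count towards valence, and black vertices have valence at least three. The \emph{marks} are the faces (inputs) and the white vertices (outputs). A graph of genus $g$ with $k$ faces and $l$ white vertices has type $(g,k,l)$. It is \emph{stable} if $2g-2+k+l>0$.

A face is \emph{framed} if it contains a leaf. A white vertex is \emph{framed} if it has a \emph{start}, which is either one of its half-edges or one of the corners between them. A start at a corner is recorded in~\cite{WW} by an extra starting half-edge in that corner, which we call a \emph{unit}. A graph is framed if all its marks are.

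The PROP is spanned by disjoint unions of oriented framed graphs with numbered marks. It has the following rules.
\begin{itemize}
\item[--] The differential $\partial$ splits a black vertex off a vertex along a new edge, in all possible ways. If a start moves to the black vertex, the new edge becomes the start.
\item[--] To sew a white vertex $w$ to a face $f$, remove $w$ and put its start in the place of the leaf of $f$. Then distribute the other half-edges of $w$ among the corners of $f$ in all order-preserving ways.
\item[--] A unit that is no longer a start is erased, together with its vertex, if this vertex is black and trivalent. Otherwise the term is zero.
\end{itemize}

We orient a graph by a monomial in odd symbols, one for each edge and one, denoted $\epsilon$, for each unit. The differential multiplies on the left by the new edge. Sewing concatenates monomials, with the graph containing $f$ on the left. If the counterclockwise order at an erased vertex is $(\epsilon,e',e'')$, then
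\begin{equation}\label{eq:erase}
\epsilon\,e'\mapsto1\ \ (e''\text{ survives}),\qquad\text{or equivalently}\qquad \epsilon\,e''\mapsto-1\ \ (e'\text{ survives}).
\end{equation}
If one of $e',e''$ is a leaf, it is the one that survives.

Three graphs have names. The graph $B$ is a white vertex with a leaf and a unit, oriented by $\epsilon$. The Mukai graph $M$ is a circle with two trivalent black vertices and one leaf on each side. The graph $Y$ is a trivalent black vertex with a leaf, joined to two univalent white vertices. In $M$ and $Y$ we name the edges so that the order at each black vertex is $(\text{leaf},e',e'')$, and we orient by $e'e''$.

\begin{Lemma}\label{lem:orient}
For one of the two choices of the counterclockwise direction, this dg PROP is isomorphic to that of~\cite{WW} by a map which is a sign on each graph, sends $M$ and $Y$ to the positive point classes, and sends $B$ to the circle class.
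\end{Lemma}

\begin{proof}
In~\cite{WW} an orientation is a generator of the determinant line of the set of vertices and half-edges. Tensor this line with ours. The units cancel. The black vertices, together with the triples formed by an edge and its two halves, give the determinant of the cellular complex of the graph relative to its white vertices. Hence the product is
\[
\mathfrak d(\Sigma)=\det H_*(\Sigma,\partial_{\rm out}\Sigma;\Z)\otimes\det(\text{inputs})\otimes\det(\text{outputs}),
\]
where $\Sigma$ is the cobordism of the graph. Splitting and erasing act on $\mathfrak d$ by collapsing an edge, and sewing acts by the exact sequence of a triple. Each of these statements holds up to a constant sign, which we remove by rescaling edges, units and leaves. The line $\mathfrak d$ is even. The mapping class group acts trivially on it, because it preserves the intersection form. So it suffices to choose generators of the lines $\mathfrak d(\Sigma)$ compatibly with sewing.

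The cobordism category is presented by the axioms of a commutative Frobenius algebra~\cite{Abr}. Choose generators for the product and coproduct arbitrarily, and for the two discs so that one unit axiom and one counit axiom hold. Every other axiom holds up to a sign $\varepsilon$. For associativity, rebracketing four factors in two ways gives $\varepsilon^2=\varepsilon^3$. For commutativity, moving one factor past two others, in one step or in two, gives $\varepsilon=\varepsilon^2$. The dual axioms are treated in the same way. Applying the Frobenius relation to the coproduct of a triple product, in one step or in two, again gives $\varepsilon=\varepsilon^2$. Thus all the signs are $1$.

The two free choices allow us to prescribe the images of $M$ and $Y$. Finally, $\epsilon\mapsto-\epsilon$ changes the sign of $B$ and turns~\eqref{eq:erase} into its mirror image.
\end{proof}

We fix this direction from now on.

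\subsection{String vertices and the definition of CEI}\label{subsec:def}
The DGLA $\hg$, called $\hg^{\sf comb}$ in~\cite[Section 5]{CT}, consists of power series in $\hbar$ and $\lambda$ whose coefficients are linear combinations of stable framed graphs with unnumbered marks. Each mark $i$ has a label $u_i^{-a}$ with $a\geq0$. The orientation contains a further odd symbol $\sigma_f$ for each face $f$. The operations are as follows.
\begin{itemize}
\item[--] $\eth=\partial+\sum_iu_iB_i$, where $B_i$ sews $B$ to the mark $i$ and multiplies on the left by $\epsilon$. Positive powers of $u_i$ are set to zero.
\item[--] $\iota$ sews a white vertex to one face of $M$ and multiplies on the left by $e'e''\sigma_f$. Here $f$ is the other face of $M$, and it inherits the label.
\item[--] $\Delta$ takes an unordered pair of white vertices labelled $u^0$, applies $B$ to one of them, and sews both to $M$.
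\item[--] $\Gamma_2\circ_r\Gamma_1$ matches $r$ white vertices of $\Gamma_1$ with $r$ faces of $\Gamma_2$, all labelled $u^0$, applies $B$ to these white vertices, and sews. Each new symbol $\epsilon$ takes the place of the corresponding $\sigma_f$.
\end{itemize}
Each operation is summed over all choices.

\begin{Definition}
A \emph{string vertex} is an element $\cV=\sum\cV_{g,k,l}\hbar^g\lambda^{2g-2+k+l}$ of $\hg$ such that $\cV_{g,k,l}$ has equivariant chain degree $6g-7+3k+2l$, the first term is $\cV_{0,1,2}=\frac12Y\sigma_f$, and
\begin{equation}\label{eq:MC}
(\eth+\iota+\hbar\Delta)\cV+\sum_{r\geq1}\hbar^{r-1}\,\cV\circ_r\cV=0 .
\end{equation}
\end{Definition}

We use the following results of~\cite{CCT} and~\cite[Theorems 5.9 and 6.1, Proposition 6.7, Lemmas 4.4 and 7.2]{CT}.

\begin{Theorem}\label{thm:CT}
A string vertex is unique up to gauge equivalence. The action of graphs on Hochschild chains gives a map of DGLAs $\rho:\hg\to\hh$. There is an even element $\beta\in\lambda\,\Sym^{\geq1}(L_-)[[\hbar,\lambda]]$ such that $(\eth+\hbar\Delta)e^{\beta/\hbar}=0$ and $\iota\beta$ is gauge equivalent to $\rho(\cV)$ in $\lambda\hh$.
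\end{Theorem}

Under $\rho$ the symbol $\sigma_f$ acts as $\sigma$, and an input labelled $u^{-a}$ reads off the coefficient of $(-u)^a$.

The Weyl algebra of $L(\!(u)\!)$ acts on $\Sym L_-$, where $x\in L[u^{-1}]$ acts by multiplication and $ux\in uL_+$ acts by $\hbar C_x$. The formula
\[
\Psi^s(h_1\cdots h_n)=\big[s(h_1)\cdots s(h_n)\cdot1\big],\qquad h_i\in\cH_-,
\]
identifies $\Sym(\cH_-)(\!(\hbar)\!)[[\lambda]]$ with the homology of $\eth+\hbar\Delta$. The CEI are defined in~\cite[Definition 6.12]{CT} by
\[
\cD=(\Psi^s)^{-1}\big[e^{\beta/\hbar}\big],\qquad \log\cD=\sum F^{A,s}_{g,n}\,\hbar^{g-1}\lambda^{2g-2+n}.
\]

\begin{Remark}
In~\cite{CT} the bracket carries a shifted sign. This replaces Maurer--Cartan elements by their negatives, and $\iota\beta$ by $\bar\iota\beta=-\iota\beta$. We have oriented the first vertex so that it is $\iota$ of $\frac16$ times the point class, which is Costello's normalization. The opposite orientation replaces $\lambda$ by $-\lambda$, and so multiplies $F^{A,s}_{g,n}$ by $(-1)^n$.
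\end{Remark}

\section{Integration over states}\label{sec:states}

Let $E$ be a set with $N\geq1$ elements. A \emph{state} of $E$ is a chain
\[
\pi=(\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_p=E).
\]
The \emph{level} of $e$ is the least $j$ with $e\in I_j$. One should think of edges of lower level as infinitely shorter.

To each ordering $(e_1,\dots,e_N)$ of $E$ we attach a cube $[0,1]^{N-1}$. A point $t$ of this cube defines a random state, in which the sets $\{e_1,\dots,e_j\}$ occur independently with probabilities $1-t_j$. If $q$ is a rational-valued function on states, its expectation $\Ex q$ is a polynomial on each cube. A \emph{form on $E$} is a rational linear combination of products of functions $\Ex q$ and their differentials.

Let $\int_j$ be the odd operator that removes $dt_j$ from the left and integrates over $t_j$. Regarding the elements of $E$ as odd symbols, we define the odd operator
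\[
\int_E\alpha=\sum_{(e_1,\dots,e_N)}e_1\textstyle\int_1e_2\int_2\cdots\int_{N-1}e_N\;\alpha .
\]
Explicitly, a term $\prod_j t_j^{n_j}\,dt_1\cdots dt_{N-1}$ on a cube contributes $(-1)^{N-1}e_1\cdots e_N/\prod_j(n_j+1)$.

For $\emptyset\neq I\subsetneq E$, the \emph{facet} $I$ is the union of the faces $t_j=0$ with $\{e_1,\dots,e_j\}=I$. On it the random state consists of independent random states of $I$ and of $E\setminus I$.

\begin{Lemma}\label{lem:stokes}
For every form $\alpha$ on $E$ we have
\[
\int_Ed\alpha=\sum_{\emptyset\neq I\subsetneq E}\int_I\int_{E\setminus I}\alpha .
\]
\end{Lemma}

\begin{proof}
The anticommutator of $d$ and $\int_j$ is evaluation at $t_j=1$ minus evaluation at $t_j=0$. In the definition of $\int_E$ the operator $\int_j$ is preceded by $2j-1$ odd symbols. Hence the faces $t_j=0$ give the right hand side. On a face $t_j=1$, exchanging $e_j$ and $e_{j+1}$ preserves the random state and changes the sign of the monomial. These faces therefore cancel in pairs.
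\end{proof}

Let $E'$ be a nonempty collection of disjoint nonempty subsets of $E$. A state of $E$ \emph{induces} a state of $E'$, in which a subset is ranked by the highest level of its elements.

\begin{Lemma}\label{lem:pullback}
On each cube of $E$, the expectation of a function of the induced state is pulled back from one cube of $E'$. The coordinates of the map are products of consecutive $t_j$.
\end{Lemma}

\begin{proof}
Order $E'$ by the positions $j_1<j_2<\cdots$ of the last elements of its members. Two consecutive members have the same level with probability $\prod_{j_a\leq j<j_{a+1}}t_j$, and these events are independent.
\end{proof}

\section{Connection forms on ribbon graphs}\label{sec:forms}

In this section $\Gamma$ is a stable graph with edge set $E$. Any number of its marks may be framed.

\subsection{Subgraphs and quotients}
The surface $\Sigma$ of $\Gamma$ is assembled from a disc for each black vertex, an annulus for each white vertex, and a ribbon for each edge. The inner boundary of the annulus of a white vertex is called its \emph{hole}. The boundary circles $\partial_i$ of $\Sigma$ are indexed by the marks. We direct the boundary of any surface so that the surface lies on its right. Thus $\partial_i$ runs counterclockwise around $i$. If a leaf sits at a black vertex with order $(\text{leaf},e',e'')$, its face passes along $e'$ just before the leaf and along $e''$ just after it.

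For $I\subseteq E$, let $\Sigma_I$ be the union of all discs and annuli with the ribbons of $I$. A component of $\Sigma_I$ is a disc if it is a black tree. It is an annulus if it is a tree with one white vertex, or a black graph with one cycle. All other components have negative Euler characteristic, and we call them \emph{stable}. The components are $\pi_1$-injective in $\Sigma$, since they come from subgraphs.

Let $\Sigma'$ be a stable component of $\Sigma_I$. Take its subgraph, and keep the leaves of some of the faces of $\Gamma$ that bound $\Sigma'$. Repeatedly delete univalent black vertices with their edges, and merge the two edges at each bivalent black vertex. We call the resulting graph a \emph{reduction} of $\Sigma'$. Its edges are disjoint subsets of $E$.

For $I\neq E$ the \emph{quotient} $\Gamma/I$ has the edges $E\setminus I$. Its vertices are the boundary circles of $\Sigma_I$ to which at least one of these edges is attached. Such a vertex is black if the circle bounds a disc component, and white otherwise. It carries the half-edges and leaves that lie on the circle. The surface of $\Gamma/I$ is obtained from $\Sigma$ by replacing each non-disc component of $\Sigma_I$ with collars of these circles. Its boundary circles are non-contractible, so it is $\pi_1$-injective as well.

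The quotient may be disconnected. Its black vertices have valence at least three, and its components are stable. Indeed, a component without white vertices is all of $\Sigma$. An unstable component with a white vertex would be a tree with a black end vertex. This is impossible, because an end vertex carries at most one leaf.

\subsection{Rays}
Fix a mark $i$ and a lift $\widetilde\partial_i$ of $\partial_i$ to the universal cover of $\Sigma$, which is a thickened planar tree. Let $Z_i$ be the set of ends of this tree, other than the two ends of $\widetilde\partial_i$. We call its elements \emph{rays}. If $\Sigma$ is given a hyperbolic metric with geodesic boundary, they are points on the circle at infinity. In particular, distinct boundary lines have distinct ends.

The direction of $\widetilde\partial_i$ orders $Z_i$ linearly. Translation along $\widetilde\partial_i$ preserves this order, and we write it as $z\mapsto z+1$. Put
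\[
[z,z']=\begin{cases}n&\text{if }z'=z+n,\\ n+\frac12&\text{if }z+n<z'<z+n+1,\end{cases}
\]
and extend bilinearly to finitely supported measures. This pairing is antisymmetric, and $[z,z'+1]=[z,z']+1$.

Suppose a $\pi_1$-injective stable subsurface has a boundary circle parallel to $\partial_i$. Its rays embed in $Z_i$, preserving order and translation. The embedding therefore preserves the pairing.

Now let $\pi$ be a state of $E$. Let $j$ be the least index for which $\partial_i$ is a boundary circle of a stable component $\Sigma^\pi$ of $\Sigma_{I_j}$. Consider an essential arc in $\Sigma^\pi$ from $\partial_i$ to $\partial\Sigma^\pi$, lifted so as to begin on $\widetilde\partial_i$. It ends on another boundary line of the universal cover of $\Sigma^\pi$. The forward end of that line is the \emph{ray of the arc}.

Each corner of a white vertex gives such an arc, across the annulus of the vertex. Each side of a face gives one, across its ribbon. The latter arc is essential because a face of $\Gamma$ contains no hanging black tree.

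\begin{Definition}\label{def:measures}
We define a probability measure $\mu_\pi$ on $Z_i/\Z$.
\begin{itemize}
\item[--] If $\partial_i$ bounds an annulus component of $\Sigma_{I_{j-1}}$, take the arcs that cross this annulus and end on $\partial\Sigma^\pi$.
\item[--] Otherwise $i$ is a face whose highest level is $j$. Take the arcs of its sides of level $j$.
\end{itemize}
Then $\mu_\pi$ is uniform on the finite set of distinct rays of these arcs.

For a corner $c$ of $i$, lifted to $\widetilde\partial_i$, we define a probability measure $\nu_\pi(c)$ on $Z_i$.
\begin{itemize}
\item[--] If $i$ is a white vertex, it is the unit mass at the ray of $c$.
\item[--] If $i$ is a face, follow $\widetilde\partial_i$ for one turn from $c$, and retain the sides whose level is highest among the sides of $i$. Then $\nu_\pi(c)$ is uniform on the set of their distinct rays.
\end{itemize}
\end{Definition}

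These rays are eventually periodic paths in a planar tree. Two of them are compared by looking at the first vertex where they part. All the numbers $[z,z']$ below can thus be read from $\Gamma$.

\subsection{The forms}
Put $\mu=\Ex\mu_\pi$. Choose a lift to $Z_i$ of each of its finitely many atoms, and call the lifted measure $\tmu$. Define forms on $E$ by
\[
\phi_c=[\tmu,\Ex\nu_\pi(c)],\qquad \theta_c=[\tmu,d\tmu]+d\phi_c,\qquad \omega_i=d\theta_c=[d\tmu,d\tmu].
\]
Translating the lift of an atom $z$ adds $d\mu(z)$ to $[\tmu,d\tmu]$ and subtracts $\mu(z)$ from $\phi_c$. Translating $c$ adds $1$ to $\phi_c$. Hence $\theta_c$ does not depend on any lifts, and $\omega_i$ does not depend on $c$.

Let $h$ be a half-edge at a white vertex, and let $c_-$ and $c_+$ be consecutive lifts of the corners before and after it. Put $x_h=\phi_{c_+}-\phi_{c_-}$. Then
\begin{equation}\label{eq:x}
dx_h=\theta_{c_+}-\theta_{c_-},\qquad \sum_hx_h=1,\qquad x_h=0\ \text{ if $h$ is a leaf}.
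\end{equation}

\begin{Definition}\label{def:forms}
For a framed mark $i$ put
\[
\kappa_i=\begin{cases}
\sigma_i\,\theta_c&\text{if $i$ is a face with its leaf at $c$},\\
x_h&\text{if $i$ is a white vertex starting at the half-edge $h$},\\
\theta_c\,\epsilon&\text{if $i$ is a white vertex with a unit $\epsilon$ at $c$}.
\end{cases}
\]
With $G_i=\sum_{a\geq0}\omega_i^au_i^{-a}$, set
\[
\Xi_\Gamma=\prod_{i\ \rm framed}\kappa_iG_i,\qquad \cI(\Gamma)=\int_E\Xi_\Gamma .
\]
\end{Definition}

Each factor $\kappa_iG_i$ is even, so the order of the factors does not matter.

\subsection{Restriction to the facets}
The next two lemmas are the reason for Definition~\ref{def:measures}. In both of them, $I$ is a member of the state $\pi$.

\begin{Lemma}\label{lem:sub}
Suppose that $\partial_i$ bounds a stable component of $\Sigma_I$, and let $\Gamma'$ be a reduction of this component. Then $\mu_\pi$ is the measure defined by $\Gamma'$ and the induced state. The same holds for $\nu_\pi(c)$ if $i$ is white, or if $c$ is the position of a leaf that is kept. In particular, at a white vertex $x_h$ vanishes on the facet $I$ if $h$ is not a half-edge of $\Gamma'$.
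\end{Lemma}

\begin{proof}
The surface $\Sigma^\pi$ lies in the given component, so the other edges play no role in Definition~\ref{def:measures}. It remains to examine one deletion or one merging. A merging amounts to contracting the edge of lower level, or either edge if the levels agree.

Each move changes every $\Sigma_{I_a}$ only by an isotopy and by discarding disc components. So $\Sigma^\pi$ is preserved, as is the alternative in the definition of $\mu_\pi$. A deleted edge lies on the boundary line that passes its base. Two edges in series, when both are present, lie between the same two lines. Hence the set of lines that meet the annulus is unchanged.

Finally, no side of $i$ is deleted. Two sides in series have the same ray, and a merged side has the highest level exactly when one of its parts does. Thus all the sets of rays in Definition~\ref{def:measures} are unchanged.
\end{proof}

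\begin{Lemma}\label{lem:quot}
Suppose that $\partial_i$ does not bound a stable component of $\Sigma_I$. Then one of the following holds.
\begin{enumerate}
\item The mark $i$ is a face with an edge outside $I$. It is also a face of $\Gamma/I$, with the same measures $\mu_\pi$ and $\nu_\pi(c)$.
\item The circle $\partial_i$ bounds an annulus component of $\Sigma_I$, whose other boundary is a white vertex $w$ of $\Gamma/I$. Then $i$ and $w$ have the same measure $\mu_\pi$. The arc of a corner or side of $i$ ends in a corner of $w$, and has the same ray as that corner.
\end{enumerate}
Here each component of $\Gamma/I$ is given the induced state.
\end{Lemma}

\begin{proof}
The two cases are exhaustive, since $\partial_i$ is not contractible. Let $i'$ be the corresponding mark of $\Gamma/I$, and let $J\supseteq I$. Then $\partial_i$ bounds a component $X$ of $\Sigma_J$ if and only if $\partial_{i'}$ bounds a component $X'$ of the surface of the edges $J\setminus I$ of $\Gamma/I$. The surface $X$ is obtained from $X'$ by gluing along holes. If $X'$ is stable, then so is $X$.

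Suppose that $X'$ is an annulus. If it has no hole, then $X=X'$. If it has a hole, that hole is $\partial_{i'}$. Otherwise $\partial_{i'}$ would be the outer boundary of $X'$, and $X'$ would be an unstable component of $\Gamma/I$. So we are in case (2), and $X$ is a union of two annuli. In either event $X$ is an annulus.

It follows that the level $j$, the alternative in Definition~\ref{def:measures}, and the arcs used there correspond for $i$ and $i'$. The arcs end on boundary circles of $X'$ that are not holes. These are also boundary circles of $X$, so the rays agree.
\end{proof}

\section{The combinatorial string vertices}\label{sec:vertices}

\begin{Theorem}\label{thm:vertices}
The sum over isomorphism classes of stable framed graphs
\[
\cV=\sum_\Gamma\frac{\hbar^g\lambda^{2g-2+k+l}}{|\Aut\Gamma|}\;\Gamma\otimes\cI(\Gamma)
\]
is a string vertex with rational coefficients.
\end{Theorem}

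The rest of this section is the proof. Summing Lemma~\ref{lem:stokes} for the forms $\Xi_\Gamma$, with the weights above, gives
\begin{equation}\label{eq:stokes}
\sum_\Gamma\int_Ed\,\Xi_\Gamma=\sum_{(\Gamma,I)}\int_I\int_{E\setminus I}\Xi_\Gamma .
\end{equation}
We will identify this identity with~\eqref{eq:MC}. All sums are weighted by inverse orders of automorphism groups. To compare two of them it is therefore enough to match their indexing objects, compatibly with isomorphisms, and to compare the terms. Dots in an integrand stand for the factors of the marks that are not involved.

By~\eqref{eq:x}, a graph in which a leaf is a start has $\Xi_\Gamma=0$. Such graphs do not occur in $\cV$.

\subsection{Forgetting a framing}
At a white vertex, summing $\kappa_i$ over all starting half-edges gives $1$. We need the analogue for a face. Let $f$ be an unframed face of a stable graph $\Gamma$. For a side $e$ of $f$, let $\Gamma_e$ be obtained by attaching a leaf in the middle of this side, which divides it into $e'$ and $e''$. Let $\theta_f$ be the form at the new leaf, and let $c_-,c_+$ be the ends of a lift of the side. By Lemma~\ref{lem:sub} with $I=E$, the measure $\mu$ of $f$ and the forms of all other marks are pulled back from $\Gamma$.

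\begin{Lemma}\label{lem:fiber}
For every form $\alpha$ on $E=E(\Gamma)$ we have
\[
\int_{E(\Gamma_e)}\theta_f\,\alpha=e'\int_E\phi_{c_-}\alpha+e''\int_E\phi_{c_+}\alpha ,
\]
where $e$ is identified with $e''$ in the first term and with $e'$ in the second. Consequently, if the new leaf is replaced by a unit and erased, then
\[
\sum_e\epsilon\int_{E(\Gamma_e)}\theta_f\,\alpha=-\int_E\alpha .
\]
\end{Lemma}

\begin{proof}
Only the part of $\alpha$ of degree $|E|-1$ contributes. For this part $d\alpha=0$ and $[\tmu,d\tmu]\,\alpha=0$ by Lemma~\ref{lem:pullback}, so $\theta_f\alpha=d(\phi\,\alpha)$. Apply Lemma~\ref{lem:stokes}. On each facet other than $\{e'\}$ and $\{e''\}$, one coordinate of the map in Lemma~\ref{lem:pullback} vanishes, and so does $\alpha$. On these two facets $\phi$ restricts to $\phi_{c_-}$ and $\phi_{c_+}$ respectively, by Lemma~\ref{lem:quot}(1). This proves the first formula. By~\eqref{eq:erase}, the sum in the second formula is $\sum_e\int_E(\phi_{c_-}-\phi_{c_+})\alpha$, which telescopes to $-\int_E\alpha$.
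\end{proof}

\subsection{The interior terms}
Write $\partial=\partial'+\partial''$, where $\partial'$ consists of the terms in which a unit is erased.

\begin{Proposition}\label{prop:interior}
The left hand side of~\eqref{eq:stokes} is $-(\partial'+\sum_iu_iB_i)\cV$.
\end{Proposition}

\begin{proof}
We let $d$ act on one factor $\kappa_iG_i$ at a time. Note that $dG_i=0$, and that $u_iG_i=\omega_iG_i$ modulo positive powers of $u_i$.

\emph{A white vertex starting at $h$.} The term of~\eqref{eq:stokes} is $\int_E(\theta_{c_+}-\theta_{c_-})G_i\cdots$. The graph arises under $\partial'$ from the graphs with a unit at $c_-$ or $c_+$, whose coefficients are $\epsilon\int_E\theta_{c_\mp}G_i\cdots$. If $e$ is the new edge, the order at the new black vertex is $(\epsilon,h,e)$ in the first case and $(\epsilon,e,h)$ in the second. By~\eqref{eq:erase}, $e\,\epsilon$ becomes $+1$ and $-1$ respectively. The coefficient in $\partial'\cV$ is therefore minus our term.

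\emph{A white vertex with a unit.} The term is $\int_E\omega_i\epsilon\,G_i\cdots=-\epsilon\int_E\omega_iG_i\cdots$. The operator $B_i$ kills graphs with a unit at $i$, and replaces a starting half-edge by a unit in each corner in turn. By~\eqref{eq:x}, the coefficient in $u_iB_i\cV$ is $\epsilon\int_E\omega_iG_i\cdots$.

\emph{A face.} The term is $-\int_E\sigma_i\omega_iG_i\cdots$. The operator $B_i$ replaces the leaf by a unit, erases it, and attaches a new leaf at each of the remaining corners in turn. If the leaf of $\Gamma$ is at a trivalent black vertex, then $\Gamma$ does not arise in this way. In that case our term vanishes too, since the integrand is pulled back from a graph with fewer edges. Otherwise, deleting the leaf gives a graph with the same edges, and $\Gamma$ arises once from each of its sides $e$ in the face $i$. By Lemma~\ref{lem:fiber} the coefficient is
\[
\sum_e\epsilon\int\sigma_i\,\theta_i\,\omega_iG_i\cdots=\int_E\sigma_i\,\omega_iG_i\cdots .\qedhere
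\]
\end{proof}

\subsection{The boundary terms}

\begin{Lemma}\label{lem:facets}
The term of $(\Gamma,I)$ in~\eqref{eq:stokes} vanishes unless $\Gamma/I$ is connected and one of the following holds.
\begin{enumerate}
\item[(a)] $I$ is one edge, which is not a loop and has a black end.
\item[(b)] $I$ is a loop at a black vertex, and is not a face.
\item[(c)] $I$ is a face which is a cycle through one or two black vertices.
\item[(d)] $I$ is the edge set of one stable component. Together with the leaves of the faces of $\Gamma$ contained in it, it forms a graph $\Gamma'$, with no deleting or merging required.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemmas~\ref{lem:sub} and~\ref{lem:quot}, on the facet $I$ the factor of a mark depends only on the states induced on one of the following:
\begin{itemize}
\item[--] a component of $\Gamma/I$;
\item[--] the reduction of a stable component of $\Sigma_I$, with all available leaves kept;
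\item[--] a component of $\Gamma/I$ together with a black cycle in $I$ that is a face of $\Gamma$.
\end{itemize}
By Lemma~\ref{lem:pullback}, $\Xi_\Gamma$ is pulled back from a product of cubes, one for each of these disjoint edge sets. A set with $N'$ edges gives a cube of dimension $N'-1$.

For a nonzero integral we need degree $|E\setminus I|-1$ in the variables of $E\setminus I$. This forces $\Gamma/I$ to be connected. We also need degree $|I|-1$ in the variables of $I$. Hence $|I|=1$, or (d) holds, or $I$ is a single black cycle that is a face. In the last case only the term $d\phi_c$ of that face involves the variables of $I$, so $|I|\leq2$. Finally, a single edge with no black end falls under (d).
\end{proof}

\begin{Proposition}\label{prop:boundary}
The terms \textup{(a)}, \textup{(b)}, \textup{(c)} and \textup{(d)} add up respectively to
\[
\partial''\cV,\qquad \hbar\Delta\cV,\qquad \iota\cV,\qquad \sum_{r\geq1}\hbar^{r-1}\,\cV\circ_r\cV .
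\]
\end{Proposition}

\begin{proof}
(a) Let $I=\{e\}$. By Lemma~\ref{lem:quot} the forms restrict to those of $\Gamma/e$. If $e$ is a start, its function $x_h$ restricts to $\sum x_{h'}$, summed over the other half-edges $h'$ at the black end of $e$. Thus the term is the sum of $e\,\cI(\Gamma_1)$ over the framed graphs $\Gamma_1$ which give $\Gamma$ by splitting along $e$.

\smallskip
(b) We first describe $\Delta$ on a pair of white vertices $w,w'$. Both must start at half-edges. For $w$ this is because $B$ kills a unit. For $w'$ it is because the half-edges of $w$ must be attached at a vertex of $M$ without a unit. After the unit of $w$ is erased, $M$ becomes a loop $e$ at a black vertex, and $e'e''\epsilon$ becomes $e$. The half-edges of $w$ and $w'$ lie on the two sides of the loop. Every choice of a corner of $w$ and a corner of $w'$ for the loop occurs exactly once.

Summing over the starts removes the factors of $w$ and $w'$. So each pair $(\Gamma,\{e\})$ of type (b) receives the coefficient $e\,\cI(\Gamma/e)$, with $w$ and $w'$ unframed. By Lemma~\ref{lem:quot} this is its term in~\eqref{eq:stokes}. The genus of $\Gamma$ exceeds that of $\Gamma/e$ by one, which accounts for $\hbar$.

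\smallskip
(c) Let $f$ be the face $I$ and let $w$ be the corresponding white vertex of $\Gamma/I$. By Lemma~\ref{lem:quot}(2), $G_f$ restricts to $G_w$. Let $v_1$ be the vertex of $M$ that carries the leaf of $f$, and let $v_2$ be the other vertex.

Suppose $\iota$ is applied to $w$ with a unit at $c$. All half-edges of $w$ must go to $v_1$, and $v_2$ is erased. The face $f$ becomes a loop $e$ in the corner $c$. The coefficient is
\[
e'e''\sigma_f\,\epsilon\int\theta_cG_w\cdots=-e\,\sigma_f\int\theta_cG_w\cdots=e\int\sigma_f\theta_cG_w\cdots .
\]
This is the term of $I=\{e\}$, on which the form $\theta$ of $f$ restricts to $\theta_c$.

Suppose instead that $w$ starts at a half-edge. Then we obtain the graphs in which $f$ is a cycle $I=\{e',e''\}$ of length two. Each of them arises once for each half-edge $h$ of $w$ that lies at $v_2$. Its coefficient is therefore
\begin{equation}\label{eq:bigon}
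e'e''\sigma_f\int_{E\setminus I}\Big(\sum_{h\text{ at }v_2}x_h\Big)G_w\cdots .
\end{equation}
In~\eqref{eq:stokes} only the derivative of the function $\phi$ of $f$ in the variable of $I$ contributes. Starting from its leaf, the face runs along $e''$ and then along $e'$. These edges lie in corners $c''$ and $c'$ of $w$. By Lemma~\ref{lem:quot}(2), $\phi=\phi_{c''}$ where $e''$ has the higher level, and $\phi=\phi_{c'}$ where $e'$ does. Lemma~\ref{lem:stokes} for the set $I$ now gives
\[
-\sigma_f\int_Id\int_{E\setminus I}\phi\,G_w\cdots=e'e''\sigma_f\int_{E\setminus I}(\phi_{c'}-\phi_{c''})\,G_w\cdots .
\]
This equals~\eqref{eq:bigon}, since the half-edges between $c''$ and $c'$ are those at $v_2$.

\smallskip
(d) Consider a term of $\Gamma_2\circ_r\Gamma_1$. The matched white vertices must start at half-edges, and summing over these starts removes their factors. Each new unit takes the place of the leaf of a matched face. This leaf is not a start. So it must lie at a trivalent black vertex, to which nothing further is attached.

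Let $\Gamma'$ be obtained from $\Gamma_2$ by erasing these $r$ leaves. The sewn graph $\Gamma$ is formed by attaching the half-edges of each matched white vertex to corners of the corresponding face of $\Gamma'$, respecting cyclic order. Given such an attachment and the positions of the erased leaves, exactly one choice of corners in the operators $B$ produces it.

Now sum over the positions of the erased leaves, one face at a time. The symbol $\sigma_f$ has been replaced by $\epsilon$, and Lemma~\ref{lem:fiber} gives $\sum_e\int\epsilon\,\theta_f\,\alpha=\int\alpha$. Hence, with $I=E(\Gamma')$, the pair $(\Gamma,I)$ receives the coefficient
\[
\cI(\Gamma')\,\cI(\Gamma/I),
\]
in which the matched marks are unframed. By Lemmas~\ref{lem:sub} and~\ref{lem:quot}, this is its term in~\eqref{eq:stokes}.

Conversely, a pair of type (d) determines $\Gamma'$, the quotient, the matching and the attachment. It arises from sewing unless some white vertex of $\Gamma'$ starts at a half-edge outside $\Gamma'$. In that case its term vanishes by Lemma~\ref{lem:sub}. The genus of $\Gamma$ is the sum of the two genera plus $r-1$.
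\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Equation~\eqref{eq:MC} follows from~\eqref{eq:stokes} and Propositions~\ref{prop:interior} and~\ref{prop:boundary}. There are finitely many graphs of each type, and the integrands are polynomials with rational coefficients.

A framed graph with $N$ edges and $p$ units has degree $6g-6+4k+2l+p-N$. It occurs with labels $u_i^{-a_i}$ only if $N-1=k+p+2\sum a_i$. The total degree is then $6g-7+3k+2l$.

In type $(0,1,2)$ this condition leaves only $Y$, with labels $u^0$. The graph $Y$ is obtained by attaching a leaf to either side of an edge joining two white vertices. An automorphism exchanges the two sides, so Lemma~\ref{lem:fiber} with $\alpha=1$ gives $\int\theta_f=-\frac12e'e''$. Hence $\cI(Y)=\frac12e'e''\sigma_f$.
\end{proof}

\section{Vertices with one input}\label{sec:one}

Let $\Gamma$ be a stable graph with a single face $f$, which is framed, and with unframed white vertices. It has no nontrivial automorphisms. Take the part of $\cV_{g,1,l}$ with no units and with all outputs labelled $u^0$, and forget the starts. By~\eqref{eq:x}, the coefficient of $\Gamma$ in the result is $\cI(\Gamma)$. For $l=0$ nothing is lost.

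Number the sides of the $N$ edges from $1$ to $2N$ along the face, beginning at the leaf. Define an antisymmetric $N\times N$ matrix by
\[
K_{xy}=\frac12\sum_{i\text{ side of }x}\ \sum_{j\text{ side of }y}\sgn(i-j).
\]

\begin{Lemma}\label{lem:det}
Let $v$ be the number of vertices. Then $\det K=2^{v-1}$ if all valences are odd, and $\det K=0$ otherwise.
\end{Lemma}

\begin{proof}
On the vector space spanned by the sides, let $\zeta$ send each side to the next one, and the last side to minus the first. Then $\det(1-\zeta)=2$, and the matrix $(\sgn(i-j))$ is
\[
J=\zeta+\dots+\zeta^{2N-1}=(1+\zeta)(1-\zeta)^{-1}.
\]
Let $\alpha$ exchange the two sides of each edge, and put $p=(1+\alpha)/2$. Then $K$ is the matrix of $pJ$ on the image of $p$. Hence
\[
\det K=\det(pJ+1-p)=\tfrac12\det\big(p(1+\zeta)+(1-p)(1-\zeta)\big)=\tfrac12\det(1+\alpha\zeta).
\]
The cycles of the signed permutation $\alpha\zeta$ are the vertices. A vertex meeting $q$ ends of edges contributes the factor $1+(-1)^q$ if it carries the leaf, and $1-(-1)^q$ otherwise.
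\end{proof}

\begin{Theorem}\label{thm:oneinput}
We have $\cI(\Gamma)=0$ unless all valences are odd. In that case $N=2m$ is even. If the edges are ordered so that $\Pf K>0$, then
\[
\cI(\Gamma)=\frac{m!}{2^g\,(2m)!}\,(-u)^{1-m}\;e_1\cdots e_{2m}\,\sigma_f .
\]
\end{Theorem}

\begin{proof}
The integral vanishes for degree reasons unless $N=2m$. We claim that then, for any ordering of the edges,
\begin{equation}\label{eq:pf}
\int_E\theta\,\omega^{m-1}=(-1)^m\frac{m!}{2^m(2m)!}\,\Pf(K)\;e_1\cdots e_{2m}.
\end{equation}
Since $v-1=2m-2g$ and $\cI(\Gamma)=-\sigma_fu^{1-m}\int_E\theta\,\omega^{m-1}$, the theorem follows from~\eqref{eq:pf} and Lemma~\ref{lem:det}.

We first compute a volume. For any set of $N$ edges, let $\ell$ be the expectation of the uniform probability measure on the edges of highest level. Put $\eta=(-1)^{N-1}d\ell_1\cdots d\ell_{N-1}$. This is the contraction of $d\ell_1\cdots d\ell_N$ with the Euler vector field, restricted to $\sum\ell_j=1$. On the cube of the ordering $(e_1,\dots,e_N)$ we have
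\[
\ell_j=\sum_{i\leq j}\frac{r_i-r_{i-1}}{N-i+1},\qquad r_i=t_i\cdots t_{N-1},\quad r_0=0 .
\]
So $d\ell_1\cdots d\ell_{N-1}=dr_1\cdots dr_{N-1}/N!$, and $dr_1\cdots dr_{N-1}$ has integral $1/(N-1)!$. By symmetry we obtain
\begin{equation}\label{eq:vol}
\int_E\eta=\frac{e_1\cdots e_N}{(N-1)!},\qquad \int_E\ell_j\,\eta=\frac{e_1\cdots e_N}{N!}.
\end{equation}

Suppose first that the leaf is not at a trivalent black vertex. As there is only one face, $\Sigma^\pi=\Sigma$ in every state. Distinct lifted sides have distinct rays, for otherwise their arcs would enclose a black vertex with only two ends of edges. The arcs are disjoint, so the rays are ordered like the sides. Thus $\mu$ gives the mass $\ell_x/2$ to each side of $x$. If we lift from the leaf, then $\Ex\nu_\pi=\tmu$ and $\phi=0$. Therefore
\[
\theta=-\frac14\sum_{x,y}K_{xy}\,\ell_x\,d\ell_y,\qquad \theta\,\omega^{m-1}=(-1)^m\frac{(m-1)!}{2^{m+1}}\,\Pf(K)\,\eta ,
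\]
and~\eqref{eq:vol} gives~\eqref{eq:pf}.

Now suppose that the leaf divides an edge $e$ of a graph $\Gamma'$ into $e'$ and $e''$. List these edges first. Let $K'$ be the matrix of $\Gamma'$, with the sides numbered from $c_-$, and let $\widehat K$ be $K'$ bordered by the first row $(0,1,\dots,1)$. The description of $\mu$ just given applies to $\Gamma'$, and yields
\[
\phi_{c_+}-\phi_{c_-}=\ell_e/2,\qquad \omega^{m-1}=(-\tfrac12)^{m-1}(m-1)!\,\Pf(\widehat K)\,\eta .
\]
By Lemma~\ref{lem:fiber} and~\eqref{eq:vol},
\[
\int_E\theta\,\omega^{m-1}=(-1)^m\frac{(m-1)!}{2^m(2m-1)!}\,\Pf(\widehat K)\;e'e''e_3\cdots e_{2m}.
\]
The sides of $\Gamma$ occur in the order $e'',\dots,e'',e',\dots,e'$. Subtracting the row and column of $e''$ from those of $e'$ therefore turns the first row of $K$ into $(0,2,\dots,2)$ and leaves the block $K'$. Hence $\Pf K=2\Pf\widehat K$, and~\eqref{eq:pf} follows.
\end{proof}

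Theorem~\ref{thm:introone} is the case $l=0$.

\section{The trivializing morphism}\label{sec:triv}

\subsection{Chain-level splittings}
By~\cite[Lemma 7.4]{CT}, the splitting $s$ lifts to a $u$-linear isomorphism of complexes
\[
S=\mathrm{id}+S_1u+\cdots:\big(L(\!(u)\!),b\big)\to\big(L(\!(u)\!),b+uB\big).
\]
Let $R=S^{-1}$; it also acts on $L_-$ and $\Sym L_-$. Let $\tau_{\geq1}$ be the projection onto positive powers of $u$. Then $P=S\tau_{\geq1}R$ is a chain projection onto $uL_+$. For $x,y\in L[u^{-1}]$ put
\[
Fx=-\sigma^{-1}u^{-1}Px,\qquad H(x,y)=\langle Px,y\rangle_\res .
\]
These are the operators with the components $F_{i,j}$ and $H_{i,j}$ of~\cite{CT}. The differentials of $x$ in $L(\!(u)\!)$ and in $L_-$ differ by $uBx_0$. It follows that
\[
[\eth,F]=\Theta,\qquad [\eth,H]=\Omega .
\]
Let $H^t$ be the graded transpose of $H$, and put $H^\sym=(H+H^t)/2$. Let $\Delta^H$ be the second order operator defined by $H^\sym$, so that $[\eth,\Delta^H]=\Delta$.

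The first assertion below is~\cite[Lemma 7.7]{CT}.

\begin{Lemma}\label{lem:fock}
There is an odd bilinear form $\delta$ on $L_-$ with $[\eth,\delta]=H-H^\sym$. The operator $R\,e^{\hbar\Delta^H}$ induces $(\Psi^s)^{-1}$ on homology.
\end{Lemma}

\begin{proof}
Let $h\in L[u^{-1}]$ be a $b$-cycle. Since $PSh=0$, we have $Sh=x-Px$ with $x\in L[u^{-1}]$. For two such cycles,
\[
0=\langle h,h'\rangle_\res=\langle Sh,Sh'\rangle_\res=-H(x,x')+H^t(x,x').
\]
The elements $x$ represent all classes in $H_*(L_-)$. So the closed form $H-H^\sym$ vanishes on homology, and it is exact because we work over a field.

The operator $e^{\hbar\Delta^H}$ conjugates $\eth+\hbar\Delta$ to $\eth$. The element $Sh$ acts on $\Sym L_-$ by $x-\hbar H(x,-)$, and the conjugate of this action is $x+\hbar(H^\sym-H)(x,-)$. The second term kills the elements $x'$. Hence
\[
e^{\hbar\Delta^H}(Sh_1\cdots Sh_n\cdot1)=x_1\cdots x_n,
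\]
and $R$ sends this to $h_1\cdots h_n$.
\end{proof}

\subsection{An associative algebra}
Let $X_1,\dots,X_m\in\cA$ and $i<j$. The symbol $\Theta_{ij}$ feeds one output of $X_j$ through $\Theta$ into $X_i$, summed over the outputs. The symbol $F_{ij}$ is defined in the same way. For a bilinear form such as $H$, the symbol $H_{ij}$ applies it to one output of $X_i$ and one output of $X_j$.

These symbols graded commute. A power series in them acts on $X_1\otimes\cdots\otimes X_m$ by performing the contractions and then multiplying. No traces occur, since outputs are only fed to factors further to the left.

The operator $\iota$ is a derivation of such an expression, except for the terms in which the input it creates is used by a contraction. For $x,y\in L_-$ we have
\[
\Theta_{12}(\iota x\otimes y)=\Omega(x,y),\qquad F_{12}(\iota x\otimes y)=H^t(x,y).
\]
Consequently
\begin{equation}\label{eq:iota}
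[\iota,\Theta_{ij}]=-\Omega_{ij},\qquad [\iota,F_{ij}]=H^t_{ij}.
\end{equation}

Define
\[
X_1\star X_2=e^{\hbar\Theta_{12}}(X_1\otimes X_2)=\sum_{r\geq0}\hbar^rX_1\circ_rX_2 .
\]
This product is associative, since both triple products are given by $e^{\hbar(\Theta_{12}+\Theta_{13}+\Theta_{23})}$. The operator $D$ is a derivation of it, because the cross term $\hbar\Omega_{12}$ of $\hbar\Delta$ is cancelled by~\eqref{eq:iota}. Thus $X\mapsto X/\hbar$ maps $\hh$ to the commutator DGLA of $(\cA,\star,D)$.

Conjugation by $e^{\hbar\Delta^H}$, acting on the outputs, turns $D$ into $D_0=\eth+\iota$. It turns $\star$ into
\[
X_1*X_2=e^{\hbar\Pi_{12}}(X_1\otimes X_2),\qquad \Pi=\Theta+H^\sym .
\]
Put $\Phi=F+\delta$. By~\eqref{eq:iota} and Lemma~\ref{lem:fock} we have
\begin{equation}\label{eq:Phi}
[D_0,\Phi_{ij}]=\Pi_{ij}.
\end{equation}
Below, a superscript $(k)$ denotes the component with $k$ inputs.

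\begin{Lemma}\label{lem:U}
Let $\cV$ be a string vertex and put $a=\hbar^{-1}e^{\hbar\Delta^H}\rho(\cV)$. Then $D_0a=-a*a$. Moreover there is an even $U\in\cA$ with
\[
D_0U=U*a,\qquad \big[RU^{(0)}\big]=\cD .
\]
\end{Lemma}

\begin{proof}
The first equation is the image of~\eqref{eq:MC}. In an associative algebra the gauge action is given by conjugation. So by Theorem~\ref{thm:CT} there is $W=\exp_\star(\xi/\hbar)$, with $\xi\in\lambda\hh$ even, such that
\[
\rho(\cV)/\hbar=W^{-1}\star(\iota\beta/\hbar)\star W+W^{-1}\star DW .
\]
The element $e^{\beta/\hbar}$ has no inputs and is killed by $\eth+\hbar\Delta$. Hence $De^{\beta/\hbar}=e^{\beta/\hbar}\star\iota\beta/\hbar$. It follows that $U=e^{\hbar\Delta^H}(e^{\beta/\hbar}\star W)$ satisfies $D_0U=U*a$. A product keeps all the inputs of its last factor, so $U^{(0)}=e^{\hbar\Delta^H}e^{\beta/\hbar}$. Now apply Lemma~\ref{lem:fock}.
\end{proof}

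\subsection{Construction of the morphism}
On the cube $[0,1]^{m-1}$ put $t_{ij}=t_it_{i+1}\cdots t_{j-1}$ and
\[
\cE_m=\exp\Big(\hbar\sum_{i<j}\big(t_{ij}\Pi_{ij}+dt_{ij}\,\Phi_{ij}\big)\Big).
\]
Define
\[
\cK_m(X_1,\dots,X_m)=(-1)^{m-1}\,X_1\textstyle\int_1X_2\int_2\cdots\int_{m-1}X_m\;\cE_m .
\]
Here the contractions in $\cE_m$ act on the $X_i$, and the odd operators $\int_j$ act on its form coefficients. The positions of the symbols indicate the Koszul signs. The next lemma says that the $\cK_m$ form an $A_\infty$ morphism from $*$ to the commutative product.

\begin{Lemma}\label{lem:K}
Put $n_j=|X_1|+\dots+|X_j|+j$. Then
\begin{multline*}
D_0\cK_m(X_1,\dots,X_m)=\sum_{j=1}^m(-1)^{n_{j-1}}\cK_m(\dots,D_0X_j,\dots)\\
+\sum_{j=1}^{m-1}(-1)^{n_j}\Big(\cK_{m-1}(\dots,X_j*X_{j+1},\dots)-\cK_j(X_1,\dots,X_j)\,\cK_{m-j}(X_{j+1},\dots,X_m)\Big).
\end{multline*}
\end{Lemma}

\begin{proof}
By~\eqref{eq:Phi}, the exponent of $\cE_m$ is the commutator of $D_0+d$ with $\hbar\sum t_{ij}\Phi_{ij}$. So $\cE_m$ is closed. Applying $D_0+d$ to $\cK_m$ therefore gives the first sum, together with the boundary terms of the operators $\int_j$.

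At $t_j=1$ the factors $X_j$ and $X_{j+1}$ are contracted by $e^{\hbar\Pi}$, and they have the same parameters towards every other factor. This gives the term with $X_j*X_{j+1}$. At $t_j=0$ there are no contractions between the first $j$ factors and the others. This gives the product.
\end{proof}

\begin{Proposition}\label{prop:log}
Put $\widetilde a=\sum_{m\geq1}\cK_m(a,\dots,a)$. For every $b$-cycle $\gamma\in L[[u]]$ we have
\[
C_\gamma\log\cD=\big[R\,\widetilde a^{(1)}(\sigma^{-1}S\gamma)\big].
\]
\end{Proposition}

\begin{proof}
Put $\widetilde U=\sum_{m\geq1}\cK_m(U,a,\dots,a)$. Both sums converge $\lambda$-adically. We apply Lemma~\ref{lem:K}. By Lemma~\ref{lem:U}, the terms containing $D_0$ cancel those containing $*$. What remains is
\[
D_0\widetilde a=-\widetilde a\,\widetilde a=0,\qquad D_0\widetilde U=\widetilde U\,\widetilde a .
\]
The inputs of the last argument of $\cK_m$ are never contracted. Hence $\widetilde a^{(0)}=0$ and $\widetilde U^{(0)}=U^{(0)}$. The components with one input are therefore
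\[
\eth\,\widetilde a^{(1)}=0,\qquad \iota U^{(0)}+\eth\,\widetilde U^{(1)}=U^{(0)}\,\widetilde a^{(1)}.
\]
Evaluate the second identity on the cycle $\sigma^{-1}S\gamma$, apply $R$, and pass to homology. Since $s$ preserves the residue pairing, $C_{S\gamma}$ becomes $C_\gamma$. We obtain $C_\gamma\cD=\cD\cdot[R\,\widetilde a^{(1)}(\sigma^{-1}S\gamma)]$, and $\cD$ is invertible.
\end{proof}

\section{Feynman sum formulas for CEI}\label{sec:feyn}

\subsection{The general formula}
We use the partially directed graphs of~\cite[Definition 8.2]{CT}, together with an ordering of their vertices.

\begin{Definition}
An \emph{ordered graph} of type $(g,n)$ is a connected stable graph $\GG$ of genus $g$ with vertices $1,\dots,m$, one incoming leg and $n-1$ unnumbered outgoing legs. It has a spanning tree $T$, and some of its edges are directed. Every directed edge runs from a larger vertex to a smaller one, and every vertex has an incoming half-edge. Automorphisms preserve all these data, and so fix the vertices.
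\end{Definition}

An edge \emph{crosses the cut $j$} if it joins $\{1,\dots,j\}$ to $\{j+1,\dots,m\}$. Let $c_j$ be the number of such edges. List the edges of $T$ as $e_1,\dots,e_{m-1}$. Let $\det(T)$ be the determinant of the matrix whose $(i,j)$ entry is $1$ if $e_i$ crosses the cut $j$, and $0$ otherwise.

The map $\Cont(\GG):L_+[1]\to\Sym^{n-1}L_-$ is the composition of the following operators.
\begin{itemize}
\item[--] A vertex $j$ of genus $h$, with $k$ incoming and $l$ other half-edges, carries $X_j=\rho(\cV_{h,k,l})$ for the vertex of Theorem~\ref{thm:vertices}. Its outputs are assigned to the $l$ half-edges in all $l!$ ways.
\item[--] A directed edge carries $F$ if it is in $T$, and $\Theta$ otherwise.
\item[--] An undirected edge carries $\delta$ if it is in $T$, with the first argument at the smaller vertex. Otherwise it carries $H^\sym$.
\item[--] The incoming leg carries $S$ and the outgoing legs carry $R$.
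\end{itemize}
Koszul signs are taken relative to the order $X_1,e_1,X_2,\dots,e_{m-1},X_m$. The product $\det(T)\,\Cont(\GG)$ does not depend on the way $T$ is listed.

\begin{Theorem}\label{thm:main}
Let $n\geq1$ and $2g-2+n>0$, and let $\gamma\in L[[u]]$ be a $b$-cycle. Then $C_\gamma F^{A,s}_{g,n}$ is the homology class of
\[
\sum_{\GG}\frac{(-1)^{m-1}\det(T)}{|\Aut\GG|\;c_1\cdots c_{m-1}}\;\Cont(\GG)(\sigma^{-1}\gamma),
\]
where the sum is over the isomorphism classes of ordered graphs of type $(g,n)$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:vertices} we may use our vertex $\cV$ in Proposition~\ref{prop:log}. Expand the exponentials in $\widetilde a^{(1)}$. The factors $e^{\hbar\Delta^H}$ produce loops, and $\cE_m$ produces edges between distinct vertices. The factorials of the exponentials and the assignments of outputs combine into $1/|\Aut\GG|$.

A term has nonzero integral only if exactly $m-1$ of its edges carry $dt_{ij}\,\Phi_{ij}$. Call the set of these edges $T$. Since
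\[
dt_{ij}=t_{ij}\sum_{i\leq p<j}\frac{dt_p}{t_p},
\]
the integral is $\det(T)\int\prod_jt_j^{c_j-1}dt_j=\det(T)/(c_1\cdots c_{m-1})$. Up to a unimodular change of basis, the matrix defining $\det(T)$ is the reduced incidence matrix of $T$. So $\det(T)=\pm1$ if $T$ is a spanning tree, and $\det(T)=0$ otherwise.

Each vertex of genus $h$ contributes $\hbar^{h-1}$ and each edge contributes $\hbar$, for a total of $\hbar^{g-1}$. The powers of $\lambda$ add up to $2g-2+n$. Comparing coefficients in Proposition~\ref{prop:log} finishes the proof.
\end{proof}

This proves Theorem~\ref{thm:intro}(b). The Mukai pairing on $\cH$ is non-degenerate, so Euler's identity recovers the invariant itself:
\[
F^{A,s}_{g,n}=\frac1n\sum_\alpha y^\alpha\,C_{\gamma_\alpha}F^{A,s}_{g,n},
\]
where $y^\alpha$ is a basis of $\cH_-$ and $\gamma_\alpha\in\cH_+$ is the dual family.

\subsection{Low genus}
For $g=1$, Theorem~\ref{thm:introone} gives the coefficients $\frac14$ and $\frac1{24}$ of~\cite{CT}. In $F^{A,s}_{1,2}$, the graphs with two vertices joined by two edges have $c_1=2$. This agrees with the weight $\frac12$ found in~\cite[Section 9.2]{CT}.

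For $g=2$, let $O_N$ be the sum of the odd-valent one-face graphs of genus two with one leaf and $N$ edges, oriented as in Theorem~\ref{thm:oneinput}. Then
\[
\cV_{2,1,0}=\frac{1}{48}\,O_4-\frac{1}{480}\,O_6\,u^{-1}+\frac{1}{6720}\,O_8\,u^{-2}-\frac{1}{120960}\,O_{10}\,u^{-3}\cdot(-u)^{0}\ \text{ multiplied by }(-u)^{-1}.
\]

There is also a check in every genus. The graphs with $m=3g-1$ in Theorem~\ref{thm:introone} correspond to rooted trivalent maps with one face. By~\cite{WL} there are $2(6g-3)!/(12^g\,g!\,(3g-2)!)$ of them. Their coefficients add up to
\[
\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}\cdot\frac{(3g-1)!}{2^g\,(6g-2)!}=\frac1{24^g\,g!},
\]
which is the known value of $\int_{\overline M_{g,1}}\psi^{3g-2}$.

\end{document}
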